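\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\Pf}{\operatorname{Pf}}
\begin{document}

\begin{frontmatter}
\title{All hierarchies of multiple soliton solutions of the
(2+1)-dimensional Sawada--Kotera equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao, Li and Lou used the transformation $u=4(\ln f)_x$ to find a second
hierarchy of multiple soliton solutions of the (2+1)-dimensional
Sawada--Kotera (2DSK) equation. We determine every solution that is a quotient
of finite sums of exponentials, with no genericity assumption. These solutions
are Pfaffians, parametrized by maximal isotropic subspaces invariant under three
nilpotent operators. Each has a multiplicity $r$, which is $1$ for the classical
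hierarchy and $2$ for the second one. We construct an explicit hierarchy for
every $r$, including real, smooth and bounded members. Only $r\le2$ can persist
as sums of exponentials under all the BKP flows. We also prove the converse of
the theorem of Yao, Li and Lou for exponential polynomials.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Multiple soliton solutions are usually found by substituting a sum of
exponentials of a prescribed shape into an equation. This does not show whether
other shapes are possible. Here we settle that question for the 2DSK equation
\cite{KD}, also called the BKP equation \cite{DJKM}. For the potential $u$ of
the field $v=u_x$, it reads
\begin{equation}\label{SK}
\mathcal E(u)\equiv\big(u_t+u_{5x}+5u_{xxy}+15u_xu_{3x}+15u_xu_y+15u_x^3\big)_x
-5u_{yy}=0 .
\end{equation}

The classical solitons are $u=2(\ln\tau)_x$ with a Pfaffian $\tau$
\cite{DJKM,Hirota}. Yao, Li and Lou \cite{YLL} proved that $u=4(\ln f)_x$ is a
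solution whenever
\begin{equation}\label{pair}
\begin{aligned}
\Delta_{\rm sk}&\equiv(D_x^6+D_xD_t+5D_x^3D_y-5D_y^2)f\cdot f=0,\\
\Delta_{\rm kdv}&\equiv(D_x^4+D_xD_y)f\cdot f=0,
\end{aligned}
\end{equation}
and so obtained a second hierarchy. Later Alexandrov \cite{Alex} showed that
rescaled KdV $\tau$-functions solve the BKP hierarchy, and Hao and Lou
\cite{HaoLou} found that suitable sums of two KdV solutions solve
Eq.~\eqref{SK}. Resonant solitons with simple spectral parameters, and their
regularity, are studied in Refs.~\cite{Chang,HHL}. Pfaffians with more general
entries are also known to give solutions \cite{Hirota,DMH}, and the polynomial
$\tau$-functions of the hierarchy are classified in Ref.~\cite{KvL}.

We go beyond these results in two ways. First, we prove completeness, starting
from the single equation \eqref{SK} (Theorems \ref{T2} and \ref{T3}). Second, we
show that the two known hierarchies are the beginning of an infinite sequence
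(Theorem \ref{T4}). The further ones come from Pfaffians with multiple spectral
parameters in which all polynomial terms cancel. To our knowledge, neither
result has appeared before.

The strategy of building a global wave function goes back to Shiota
\cite{Shiota}. The case $m=1$ of Lemma \ref{L2} recasts the monodromy condition
of Krichever and Zabrodin \cite{KZ}; the second transformation requires the case
$m=2$ as well. Factorizations of constant coefficient operators describe
trigonometric KP solutions in Ref.~\cite{HHI}, and the link between symmetric
factorizations and isotropic kernels is used in Ref.~\cite{CY}.

\section{Transformations and Pfaffian solutions of the 2DSK equation}

Write $\p=\p_x$. The Lax pair of Eq.~\eqref{SK} is
\begin{align*}
L&=\p_y+\p^3+3u_x\p,\\
M&=\p_t-9\p^5-45u_x\p^3-45u_{xx}\p^2-15(2u_{3x}+3u_x^2-u_y)\p,
\end{align*}
with $[L,M]=-3\mathcal E(u)\p$. Let $L_0,M_0$ be these operators for $u=0$. They
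annihilate $e^{\xi(z)}$, where $\xi(z)=zx-z^3y+9z^5t$.

\subsection{Exponential polynomials}

Let $K$ be the field of meromorphic functions of $(y,t)$ on a domain in $\C^2$,
which we allow to shrink. Let $\Lambda\subset\C$ be a finitely generated
additive group, and let $R$ be the $K$-span of the monomials $x^je^{\lambda x}$
with $j\ge0$, $\lambda\in\Lambda$. The ring $R$ is a localized polynomial ring,
so it has unique factorization. Let $F$ be its field of fractions.

A homomorphism $\ell:\Lambda\to\mathbb R$ defines a degree on $R$ and $F$ by
$d_\ell(x^je^{\lambda x})=j+\ell(\lambda)$. It is continuous in $\ell$, and
$\p,\p_y,\p_t$ do not increase it. Call $\ell$ generic if distinct monomials
have distinct degrees; such $\ell$ are dense. Fix a generic $\ell_0$ and put
\[
A=\{g\in F: d_\ell g\le0\text{ for all }\ell\},\qquad
\m=\{g\in A: d_{\ell_0}g<0\}.
\]
Then $\m$ is an ideal of the ring $A$, and both are stable under
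differentiation. Inspection of leading monomials gives
\[
A=K\oplus\m,\qquad R\cap A=K,\qquad g_x/g\in\C+\m\quad(0\ne g\in R).
\]
In particular, an element of $\m$ that is independent of $x$ is zero. If a
pseudodifferential operator $X$ has leading term $e\p^j$, the coefficient of
$\p^{j+2}$ in $LX-XL_0$ is $3e_x$. Hence
\begin{equation}\label{U}
LX=XL_0\ \text{ and all coefficients of $X$ lie in }\m
\quad\Longrightarrow\quad X=0 .
\end{equation}

Every nonzero $\p$-stable ideal of $R$ equals $R$, because a suitable polynomial
in $\p$ sends any nonzero element to a unit $ce^{\lambda x}$. Thus
$\pi\nmid\pi_x$ for each prime $\pi\in R$. The Taylor map
$g\mapsto\sum_j(\p^jg\bmod\pi)s^j/j!$ therefore identifies the $\pi$-adic
completion of $F$ with $k((s))$, where $k\supset K$ is the residue field, and
identifies $\p$ with $d/ds$. The derivations $\p_y,\p_t$ extend by continuity
and commute with $\p$. So they preserve $k$, and $\kappa=s_y$ and $\omega=s_t$
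lie in $k$. Poles and residues will refer to these expansions.

\begin{lemma}\label{L1}
If $g\in\m$ has zero residue at every prime, then $g=w_x$ for some $w\in\m$.
\end{lemma}

\begin{proof}
Let $\rho$ be the finite collection of polar parts of the local primitives of
$g$. The $a\in R$ for which $a\rho$ is the collection of all polar parts of some
$h\in F$ form a nonzero ideal. It is $\p$-stable, since $a_x\rho$ is then
represented by $h_x-ag$. So it contains $1$, and $g-h_x\in R$ for some $h\in F$.
As $\p R=R$, we get $g=w_x$ with $w\in F$.

For generic $\ell$, expand $w$ in monomials of decreasing degree. The highest
monomial with a given $\lambda\ne0$ also occurs in $w_x$, and $x^j$ contributes
$jx^{j-1}$. Hence $d_\ell(w-cx)\le0$, where $c\in K$ is zero or a ratio of
coefficients of the numerator and denominator of $w$. The finitely many sets
$\{\ell:d_\ell(w-cx)\le0\}$ are closed and disjoint, and their union is dense.
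By connectedness, one of them contains every $\ell$. Then $w-cx\in A$, so
$g-c\in\m$ and $c=0$. Finally, subtract the $K$-component of $w$.
\end{proof}

\subsection{The two transformations}

Eq.~\eqref{SK} has the symmetries
\begin{equation}\label{sym}
u\longmapsto u(x+g(t),y,t)-\tfrac1{15}g'(t)y+\beta(t).
\end{equation}

\begin{lemma}\label{L2}
Let $u\in F$ solve Eq.~\eqref{SK}.

{\rm(a)} At each pole, $u=2m/s+O(1)$ with $m\in\{1,2\}$. For some $\alpha\in k$,
the operator $L$ preserves the space of series $\psi=\sum_{j\ge-m}\psi_js^j$
with
\begin{equation}\label{loc}
\psi_1=\alpha\psi_{-1}\quad(m=1),\qquad
\psi_{-1}=0,\ \ \psi_2=\alpha\psi_{-2}\quad(m=2).
\end{equation}

{\rm(b)} If $d_0u\le0$, then $u=2(\ln\tau)_x+\gamma(t)y+\beta(t)$ with
$\tau\in R$.
\end{lemma}

The condition $d_0u\le0$ says that the numerator of $u$ contains no higher power
of $x$ than the denominator. It holds for $c(\ln f)_x$ with $f\in R$, and for
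every quotient of sums of exponentials.

\begin{proof}
(a) At a pole of order greater than one, $u_x^2u_{xx}$ is the only most singular
term of $\mathcal E(u)$. For $u=c/s+O(1)$, the coefficient of $s^{-7}$ is
$90c(c-2)(c-4)$. This proves the first claim.

Let a prime denote $d/ds$. Let a dot and $\p_t^0$ denote $\p_y$ and $\p_t$
acting on coefficients only, so that $\psi_y=\dot\psi+\kappa\psi'$. Put
\[
\mathsf a=\kappa+3u'=a-6ms^{-2},\qquad
b=3\dot u+\dot\kappa s+\tfrac15\omega-2\kappa^2 .
\]
Here $a=\sum a_js^j$ and $b=\sum b_js^j$ are regular, and $b'=\dot a$. Using
$\dot\omega=\p_t^0\kappa$, we find
\begin{equation}\label{Eloc}
3\mathcal E(u)=H'-5\dot b+\p_t^0a-15\kappa\dot a
-5\dot\kappa(sa'+2a)+5\ddot\kappa s,
\end{equation}
where
\begin{align*}
H&=\mathsf a''''+5\dot{\mathsf a}'+5\mathsf a(\mathsf a''+b)+\tfrac53\mathsf a^3\\
&=\frac{180m(m-1)a}{s^4}-\frac{30m(a''+a^2+b)}{s^2}
+a''''+5\dot a'+5a(a''+b)+\tfrac53a^3 .
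\end{align*}
By \eqref{Eloc}, $H$ is regular. Note also that
$L\psi=\dot\psi+\psi'''+\mathsf a\psi'$.

For $m=1$, the residue of $H$ gives $\dot a_0+2a_0a_1+6a_3=0$. Take
$\alpha=-a_0/6$. For $\psi$ as in \eqref{loc}, $L\psi$ has at most a simple
pole, and
\begin{align*}
(L\psi)_{-1}&=\dot\psi_{-1}-12\psi_2-a_1\psi_{-1},\\
(L\psi)_1&=\dot\psi_1+2a_0\psi_2+a_1\psi_1-a_3\psi_{-1}.
\end{align*}
Thus
$(L\psi)_1-\alpha(L\psi)_{-1}=-\frac16(\dot a_0+2a_0a_1+6a_3)\psi_{-1}=0$.

For $m=2$, regularity of $H$ gives $a_0=a_1=0$ and $b_0=4a_2$. Since
$b_3=\dot a_2/3$, the coefficient of $s$ in $H$ is $-720a_5-10\dot a_2$. The
constant term of \eqref{Eloc} then gives $\dot a_2+24a_5=0$. Take
$\alpha=-a_2/12$. Now $L\psi$ has at most a double pole, $(L\psi)_{-1}=0$, and
\[
(L\psi)_{-2}=\dot\psi_{-2}-12\psi_1,\qquad
(L\psi)_2=\dot\psi_2+a_2\psi_1-2a_5\psi_{-2}.
\]
Thus $(L\psi)_2-\alpha(L\psi)_{-2}=(\dot\alpha-2a_5)\psi_{-2}=0$.

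(b) Let $\tau=\prod\pi^{m}$, the product being over the poles. Then
$h=u-2\tau_x/\tau$ lies in $R$ and contains no positive power of $x$. If
$h\notin K$, then $d=d_\ell h>0$ for some generic $\ell$. In that case
$u_x^2u_{xx}$ has degree $3d$, while all other terms of $\mathcal E(u)$ have
degree at most $2d$. Hence $h\in K$. Reducing Eq.~\eqref{SK} modulo $\m$ gives
$h_{yy}=0$.
\end{proof}

So $2$ and $4$ are the only possible constants in $u=c(\ln f)_x$ when $f$ is a
squarefree nonunit and $c\ne0$. The sufficient condition of Ref.~\cite{YLL} for
$c=4$ is also necessary.

\begin{theorem}\label{T1}
Let $f\in R$ be divided by a function of $(y,t)$ so that its $\ell_0$-leading
coefficient is $1$. Then $u=4(\ln f)_x$ solves Eq.~\eqref{SK} if and only if $f$
solves both equations \eqref{pair}.
\end{theorem}

\begin{proof}
With $\phi=u/2$, the standard formulas for Hirota derivatives give
$\Delta_{\rm kdv}/f^2=\phi_y+\phi_{3x}+3\phi_x^2$ and
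$(\Delta_{\rm sk}/f^2)_x=\mathcal E(\phi)$. Hence
\[
\mathcal E(u)=\big(2\Delta_{\rm sk}/f^2+15u_x\Delta_{\rm kdv}/f^2\big)_x ,
\]
which proves sufficiency. By the normalization of $f$, both quotients lie in
$\m$. So if $\mathcal E(u)=0$, the bracket vanishes. By Lemma \ref{L2}, $f$ is
squarefree. At each of its prime factors $u_x$ has a double pole and
$\Delta_{\rm sk}/f^2$ has at most a double pole. Therefore
$\Delta_{\rm kdv}/f^2\in R\cap\m=0$, and then $\Delta_{\rm sk}=0$.
\end{proof}

\subsection{Isotropic subspaces and Pfaffians}

For a differential operator $T$ with formal adjoint $T^*$, the Lagrange
concomitant is the unique bilinear differential expression with
$\p[\phi,\chi]_T=\phi T\chi-\chi T^*\phi$. Its matrix is antitriangular, and the
antidiagonal entries are $\pm$ the leading coefficient of $T$. Differentiation
shows that
\begin{equation}\label{conc}
[\phi,\chi]_{T^*\p T}=T\phi\;T\chi-[(T\phi)_x,\chi]_T-[(T\chi)_x,\phi]_T .
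\end{equation}

Let $P(z)=zq(z)q(-z)$, where $q\in\C[z]$ is monic of degree $n$. Let $E_P$ be
the complex span of the functions $\p_z^je^{\xi(z)}|_{z=p}$, where $p$ is a root
of $P$ and $j$ is less than its multiplicity. Thus $\dim E_P=2n+1$. On $E_P$ the
expression $\langle\phi,\chi\rangle=[\phi,\chi]_{P(\p)}$ is independent of $x$.
So $\p$, $\p^3$ and $\p^5$ are skew for it, and it is independent of $y$ and $t$
too. It is a nondegenerate symmetric form.

A \emph{pair} $(P,V)$ consists of such a $P$ and an isotropic subspace
$V\subset E_P$ of the maximal dimension $n$. The pair is \emph{reduced} if $V$
contains no exponential $e^{\xi(p)}$. Let $W_V$ be the Wronskian of a basis of
$V$, and put $u_V=(\ln W_V)_x$.

\begin{lemma}\label{L3}
Let $(P,V)$ be a pair.

{\rm(a)} The function $u_V$ solves Eq.~\eqref{SK}.

{\rm(b)} A reduced pair is determined by $(u_V)_x$.

{\rm(c)} Let $\theta_i=q(\p)\phi_i$, with $\phi_i\in V$ and $1\le i\le\nu$, be a
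basis of $q(\p)V$. Put $G_{ij}=[\theta_{i,x},\phi_j]_{q(\p)}$ and
$\Omega=G-G^T$, so that $\p\Omega_{ij}=D_x\theta_i\cdot\theta_j$. Set
\begin{equation}\label{pf}
\tau=\Pf\Omega\quad(\nu\text{ even}),\qquad
\tau=\Pf\begin{pmatrix}\Omega&\theta\\-\theta^T&0\end{pmatrix}
\quad(\nu\text{ odd}).
\end{equation}
Then $W_V/\tau^2$ is the exponential of an affine function. In particular,
$u_V-2(\ln\tau)_x$ is constant.
\end{lemma}

\begin{proof}
(a) Let $\Lambda$ contain the roots of $P$, put $u=u_V$, and let
$Q=\p^n-u\p^{n-1}+\cdots$ be the monic operator annihilating $V$. We show that
\begin{equation}\label{Q}
Q^*\p Q=P(\p),\qquad LQ=QL_0,\qquad MQ=QM_0 .
\end{equation}

Write $P(\p)=TQ$. For $\chi\in V$, the operator $J=[\,\cdot\,,\chi]_{P(\p)}$
annihilates $V$ and satisfies $\p J=\chi P(\p)$. So $J=J_1Q$ and
$\chi T=\p J_1$, which gives $T^*\chi=0$. Hence $P(\p)=Q^*T_1Q$ with $T_1$
monic, skew-adjoint and of first order. Thus $T_1=\p$.

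The largest degree $d_\ell$ of the coefficients is additive under products of
operators: consider in each factor the highest order term of largest degree. It
is zero for $TQ$ and nonnegative for $T$ and $Q$. So $Q$ has coefficients in
$A$. Modulo $\m$ we get $Q\equiv q_0(\p)$, where $q_0$ is a monic divisor of
$P$, and therefore $q_0\in\C[z]$.

The operators $Q\p^3-Q_y$ and $9Q\p^5+Q_t$ annihilate $V$, so
$\tilde L=QL_0Q^{-1}$ and $\tilde M=QM_0Q^{-1}$ are commuting differential
operators. Comparing coefficients gives $\tilde L=L+e$ with a function $e$.
Since $Q^*\p\tilde LQ=P(\p)L_0$ is self-adjoint, so is $\p\tilde L$, and this
forces $e=0$. The operator $\tilde M-M$ has coefficients in $\m$. If it were
nonzero, its commutator with $L$ would have order at least two. But this
commutator is $3\mathcal E(u)\p$. Hence $\tilde M=M$ and $\mathcal E(u)=0$.

(b) Let $\hat Q\equiv\hat q_0(\p)$ belong to a second reduced pair with the same
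$L$, taking $\Lambda$ large enough for both. By \eqref{U}, the symbols satisfy
$Q(z)\hat q_0(z)=\hat Q(z)q_0(z)$. Reducedness means that $Q(p)$ and $\hat Q(p)$
are nonzero elements of $F$ for every $p\in\C$. So $q_0=\hat q_0$ and
$Q=\hat Q$. This operator determines $P$ and $V$.

(c) By \eqref{conc} with $T=q(\p)$, an isotropic $\phi$ with $\p q(\p)\phi=0$
has $q(\p)\phi=0$. So the $\theta_{i,x}$ are independent. Extend them to a basis
$\eta_1,\dots,\eta_n$ of $\ker q(-\p)\subset E_P$, whose Wronskian $W_\eta$ is
the exponential of an affine function. Extend the $\phi_i$ to a basis of $V$ by
elements of $\ker q(\p)$.

The matrix $([\eta_i,\phi_j]_{q(\p)})$ has determinant $\pm W_\eta W_V$. Its
last $n-\nu$ columns are constant, by the argument used for
$\langle\,,\rangle$. They vanish in the first $\nu$ rows, by \eqref{conc} and
isotropy. So $W_\eta W_V$ is a constant multiple of $\det G$. Finally,
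\eqref{conc} gives $2G=\Omega+\theta\theta^T$, and
$\det(\Omega+\theta\theta^T)=\tau^2$ for a skew matrix $\Omega$.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{T2}
Up to a symmetry \eqref{sym}, every solution $u\in F$ of Eq.~\eqref{SK} with
$d_0u\le0$ equals $u_V$ for a reduced pair $(P,V)$. If $u=2(\ln\tau)_x$ with
$\tau\in R$, only an additive constant is needed.
\end{theorem}

\begin{proof}
By Lemma \ref{L2}(b) we may assume $u=2(\ln\tau)_x$. Then $u\in\C+\m$.

\emph{Step 1: local conditions.} Put
\[
L_z=e^{-\xi(z)}Le^{\xi(z)}=3z^2\p+3z(\p^2+u_x)+L .
\]
For a prime $\pi\mid\tau$, let $\mathcal W_\pi$ consist of the Laurent series
$w$ in $z^{-1}$, with coefficients in $s^{-m}k[[s]]$, for which $e^{zs}w$
satisfies \eqref{loc}. For other primes take $m=0$ and impose no condition.
Since $e^{zs}L_zw=(L-z^3-\kappa z)(e^{zs}w)$, the computation of Lemma \ref{L2}
shows that $L_z$ preserves $\mathcal W_\pi$. If $w_{[j]}$ is the coefficient of
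$s^j$, the conditions for $m=1$ and $m=2$ are, respectively,
\begin{equation}\label{locw}
\begin{gathered}
(\alpha-\tfrac12z^2)w_{[-1]}=zw_{[0]}+w_{[1]};\\
w_{[-1]}=-zw_{[-2]},\qquad
(\alpha+\tfrac18z^4)w_{[-2]}=\tfrac12z^2w_{[0]}+zw_{[1]}+w_{[2]} .
\end{gathered}
\end{equation}
So the regular part of $w$ is arbitrary, and it determines a polar part of lower
order in $z$. The leading coefficients in $z$ of elements of $\mathcal W_\pi$
are thus exactly the regular series in $s$.

\emph{Step 2: the wave function.} We construct
$w^{(j)}=1+w_1z^{-1}+\dots+w_jz^{-j}$, with $w_i\in\m$, such that
$L_zw^{(j)}=O(z^{1-j})$ and every $\mathcal W_\pi$ contains an element
$\tilde w=w^{(j)}+\tilde w_{j+1}z^{-j-1}+\cdots$. This holds for $j=0$ by
Step 1.

Suppose it holds for $j$, and write $L_zw^{(j)}=gz^{1-j}+\cdots$ with $g\in\m$.
Then $L_z\tilde w=(g+3\p\tilde w_{j+1})z^{1-j}+\cdots$ lies in $\mathcal W_\pi$,
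so $g+3\p\tilde w_{j+1}$ is regular. Hence $g$ has no residues, and Lemma
\ref{L1} gives $w_{j+1}\in\m$ with $3\p w_{j+1}=-g$. The difference
$w_{j+1}-\tilde w_{j+1}$ is regular. By Step 1 we can correct $\tilde w$ within
$\mathcal W_\pi$ so that it agrees with $w^{(j+1)}$ to this order.

The limit $w$ lies in every $\mathcal W_\pi$, and $S=1+\sum w_j\p^{-j}$
satisfies $LS=SL_0$. Because $[L,M]=0$ and $L^*=-\p L\p^{-1}$, we can apply
\eqref{U} to $MS-SM_0$ and to $\p^{-1}(S^*)^{-1}\p-S$. Therefore
\begin{equation}\label{S}
S^*\p S=\p,\qquad LS=SL_0,\qquad MS=SM_0 .
\end{equation}

\emph{Step 3: rationality in $z$.} All $w_j$ lie in $\m\cap\tau^{-1}R$. This
space has finite dimension over $K$, since only finitely many monomials have
degree at most $d_\ell\tau$ for all $\ell$. Choose a basis $e_i$ and write
$w=1+\sum c_i(z)e_i$. Expanded in a $K$-basis of each residue field, the
conditions \eqref{locw} become a linear system for the $c_i$ over $K[z]$. The
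difference of two solutions over $K((z^{-1}))$ has its leading coefficient in
$R\cap\m=0$, by Step 1. So the solution is unique, and hence $c_i\in K(z)$.

Let $q\in K[z]$ be the monic least common denominator of the $c_i$. Since
$L_z(qw)=q_yw$ is a polynomial in $z$, $q$ divides $q_y$, so $q_y=0$. Using $M$
in the same way gives $q_t=0$. Thus $q\in\C[z]$. By \eqref{S}, the differential
operator $Q=Sq(\p)$ satisfies \eqref{Q} with $P=zq(z)q(-z)$.

\emph{Step 4: the kernel.} Let $n=\deg q$. The operator $Q$ maps $K\otimes E_P$
into $\ker Q^*\p$, which has dimension at most $n+1$. So its kernel there has
dimension $n$. This kernel is stable under $L_0$ and $M_0$, which act as $\p_y$
and $\p_t$ on the factor $K$. Its reduced echelon basis therefore has constant
entries, and spans a subspace $V\subset E_P$. By \eqref{conc} with $T=Q$, $V$ is
isotropic. It is reduced because $q$ is minimal. Finally, $u+w_1$ is constant,
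and the coefficient of $\p^{n-1}$ in $Q$ is $-u_V$. So $u-u_V$ is constant.
\end{proof}

\section{Infinitely many hierarchies of multiple soliton solutions of the 2DSK
equation}

By a \emph{multiple soliton solution} we mean any solution of Eq.~\eqref{SK}
that is a quotient of finite sums of exponentials $ce^{kx+ly+wt}$ with complex
constants. This covers $u=c(\ln f)_x$ for every constant $c$ and every such sum
$f$.

On exponential polynomials in $x,y,t$, let $\delta_x,\delta_y,\delta_t$ be the
derivations that differentiate the polynomial factors only. Their common kernel
consists of the sums of exponentials. If $\sigma$ is the semisimple part of $\p$
on $E_P$, they act there as the nilpotent skew operators
\[
\delta_x=\p-\sigma,\qquad \delta_y=\sigma^3-\p^3,\qquad
\delta_t=9(\p^5-\sigma^5).
\]

\begin{theorem}\label{T3}
Up to an additive function of $t$, the multiple soliton solutions correspond
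bijectively, by $u=u_V$, to the reduced pairs $(P,V)$ with $V$ invariant under
$\delta_x,\delta_y,\delta_t$. For these pairs the Pfaffian \eqref{pf} is a sum
of exponentials.
\end{theorem}

\begin{proof}
Let $\delta$ be one of the three derivations. If $V$ is invariant, then
$\delta W_V=\operatorname{tr}(\delta|_V)W_V=0$. So $W_V$ and $\tau$ are sums of
exponentials.

Conversely, let $u$ be a multiple soliton solution. In Lemma \ref{L2}(b),
$\gamma(t)y+\beta(t)$ is, up to a constant, the $K$-component of $u$. It is
therefore a quotient of sums of exponentials, which forces $\gamma=0$. By
Theorem \ref{T2}, $u=u_V+\beta(t)+\text{const}$, and $u_V$ is again such a
quotient. The automorphism $\exp(\epsilon\delta)$ shifts the argument of the
polynomial factors. It fixes $u_V$ and maps $(P,V)$ to a reduced pair. By Lemma
\ref{L3}(b) it preserves $V$ for all $\epsilon$, so $\delta V\subset V$. The
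same lemma gives uniqueness.
\end{proof}

We can now define the \emph{multiplicity} $r$ of a multiple soliton solution as
the largest multiplicity of a root of $P$. It depends only on $v=u_x$, so
solutions of different multiplicities cannot coincide, however their parameters
are chosen.

\subsection{Solutions of multiplicity one and two}

The classical and resonant solitons \cite{DJKM,Hirota,HHL} have
\[
\tau=\sum_I\Pf(B_I)\prod_{\substack{i<j\\ i,j\in I}}\frac{p_i-p_j}{p_i+p_j}
\prod_{i\in I}e^{\xi(p_i)},
\]
where $B$ is a constant skew matrix and the numbers $\pm p_i$ are distinct. Let
the superscript $[z]$ denote multiplication of each $e^{\xi(p_i)}$ by
$(z-p_i)/(z+p_i)$. By Ref.~\cite{DJKM}, the operator $S$ with symbol
$\tau^{[z]}/\tau$ satisfies \eqref{S}. So $S\prod_i(\p+p_i)$ satisfies \eqref{Q}
with a squarefree $P$. Cancelling constant coefficient right factors and
applying Step 4 gives $r=1$.

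The solitons of Ref.~\cite{YLL} are $u=4(\ln f)_x$ with
\[
f=\sum_I\prod_{\substack{i<j\\ i,j\in I}}\Big(\frac{p_i-p_j}{p_i+p_j}\Big)^2
\prod_{i\in I}c_ie^{\xi(p_i)},\qquad c_i\ne0 .
\]
The usual KdV wave function $\psi=e^{\xi(z)/2}f^{[z]}/f$ satisfies
\[
\psi_{xx}=(\tfrac14z^2-\tfrac12u_x)\psi,\qquad
\psi_y=-(z^2+u_x)\psi_x+\tfrac12u_{xx}\psi,
\]
and hence $L(\psi^2)=0$. For generic $\ell$, the highest term of $f$ comes only
from $I=\{i:\ell(p_i)>0\}$, so $f^{[z]}/f$ has coefficients in $A$. By
\eqref{U}, the series $w$ of Step 2 is the square of
\[
\frac{f^{[z]}}f\prod_{\ell_0(p_i)>0}\frac{z+p_i}{z-p_i}.
\]
This nonconstant rational function of $z$ has simple poles, at most one in each
pair $\pm p_i$. Therefore $r=2$.

\subsection{Solutions of arbitrary multiplicity}

Let $r\ge1$ and $N\ge2r$. Choose distinct $p_1,\dots,p_N$ with positive real
parts, and nonzero $c_1,\dots,c_N$. Define the $r^2$ functions
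\begin{equation}\label{theta}
\theta_{a,b}=\sum_{j=1}^Nc_j\,\p_z^a\big[(p_jz)^be^{\xi(z)}\big]_{z=p_j},
\qquad a,b\ge0,\quad 2a+b\le2r-2 .
\end{equation}
By the Pfaffian of a list of such functions we mean \eqref{pf} with
$\Omega_{ij}=\int_{-\infty}^xD_x\theta_i\cdot\theta_j\,dx$.

\begin{theorem}\label{T4}
{\rm(a)} The Pfaffian $\tau$ of the functions \eqref{theta} is a nonzero sum of
exponentials, and $u=2(\ln\tau)_x$ is a multiple soliton solution of
multiplicity $r$.

{\rm(b)} Let $p_j=\alpha_j+i\beta$ with distinct $\alpha_j>0$ and sufficiently
large $\beta>0$. Then the same holds for the Pfaffian of the $2r^2$ functions
$\theta_{a,b},\bar\theta_{a,b}$. Moreover, $u$ and $v=u_x$ are then real, smooth
and bounded on $\mathbb R^3$.
\end{theorem}

\begin{proof}
(a) Take $q=\prod_j(z+p_j)^r$. Then $E_P=E_+\oplus\C\oplus E_-$, where $E_\pm$
belongs to the roots $\pm p_j$. As $\p$ is skew, $E_+$ and $E_-$ are isotropic
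and dual to each other. Let $U\subset E_+$ be the span of the functions
\eqref{theta}. The operator $q(\p)$ is invertible on $E_+$ and vanishes on
$E_-$. Put
\[
U'=q(\p)^{-1}U\subset E_+,\qquad V=U'\oplus(U'^{\perp}\cap E_-).
\]
Then $(P,V)$ is a pair with $q(\p)V=U$. The $G_{ij}$ of Lemma \ref{L3}(c) decay
as $x\to-\infty$, so $\Omega$ is the stated integral.

Put $\Pi=\sigma\p$. We have $\delta_x\theta_{a,b}=a\theta_{a-1,b}$,
$\Pi\theta_{a,b}=\theta_{a,b+1}$, and
\[
\delta_y=-\delta_x^3-3\Pi\delta_x,\qquad
\delta_t=9(\delta_x^5+5\Pi\delta_x^3+5\Pi^2\delta_x).
\]
None of the three derivations increases $2a+b$, so they preserve $U$. They are
skew and commute with $\p$, so they also preserve $V$.

A nontrivial combination of the functions \eqref{theta} has the form
$\sum_ag_a(\Pi)\theta_{a,0}$ with $\deg g_a\le2r-2$. For the largest $a$ with
$g_a\ne0$, the coefficient of $x^ae^{\xi(p_j)}$ is $c_jg_a(p_j^2)$. Since
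$N\ge2r$, this is nonzero for at least two $j$. So the $\theta_{a,b}$ are
independent, and $e^{\xi(p_j)}\notin V$. Next, skewness of $\p$ gives, for every
root $p$,
\begin{equation}\label{perp}
(e^{\xi(-p)})^\perp=(\p-p)E_P .
\end{equation}
If $e^{\xi(-p_j)}\in V$, then $U\subset(\p-p_j)E_P$. This is false, because
$\theta_{r-1,0}$ contains $x^{r-1}e^{\xi(p_j)}$. Also $1\notin V$. So the pair
is reduced, and Theorem \ref{T3} proves (a).

(b) The same argument applies to $U\oplus\bar U$, with the $2N$ parameters
$p_j,\bar p_j$. It remains to prove regularity. Let $Y$ be the span of the
functions $x^ae^{\alpha_jx}$ with $a<r$. Let $\beta_0$ be the norm of $\p$ on
the finite-dimensional space $Y\subset L^2(-\infty,0)$, and take
$\beta>\beta_0$. The Hermitian form
\[
h(\phi,\chi)=\frac1{2i}\int_{-\infty}^0(\phi_x\bar\chi-\phi\bar\chi_x)\,dx
\]
satisfies $h(\phi,\phi)\ge(\beta-\beta_0)\|\phi\|^2$ on $e^{i\beta x}Y$.

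Let $Z\subset e^{i\beta x}Y$ be any subspace of dimension $r^2$. Then $h$ is
positive definite on $Z$ and negative definite on $\bar Z$, so it is
nondegenerate on $Z\oplus\bar Z$. Hence the Pfaffian $\tau_Z(x)$ of a basis of
$Z\oplus\bar Z$ does not vanish at $x=0$. The derivatives of $\ln\tau_Z$ at $0$
do not depend on the basis, and they are real because a real basis exists. They
are continuous in $Z$, so each is bounded on the compact Grassmannian. For every
real $(x_0,y_0,t_0)$, the functions $\theta_{a,b}(x+x_0,y_0,t_0)$ span such a
$Z$. This proves (b).
\end{proof}

Since all polynomial terms cancel in $\tau$, we may set $x=y=t=0$ in the
polynomial factors of its entries. So the hierarchy in (a) is given by
\eqref{pf} with the purely exponential entries
\begin{align*}
\hat\Omega_{(a,b),(a',b')}&=\sum_{i,j}c_ic_j\,e^{\xi(p_i)+\xi(p_j)}\,
\p_z^a\p_\zeta^{a'}\Big[(p_iz)^b(p_j\zeta)^{b'}\frac{z-\zeta}{z+\zeta}
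\Big]_{z=p_i,\,\zeta=p_j},\\
\hat\theta_{a,b}&=a!\binom ba\sum_jc_j\,p_j^{2b-a}e^{\xi(p_j)} .
\end{align*}

\subsection{Solutions that persist under all BKP flows}

The higher flows act on $u_V$ by adding $t_7z^7+t_9z^9+\cdots$ to $\xi(z)$. The
last theorem shows why soliton formulas written for the whole BKP hierarchy do
not reveal the multiplicities $r\ge3$.

\begin{theorem}\label{T5}
If the Wronskian of a reduced pair remains a sum of exponentials in
$x,y,t,t_7,t_9,\dots$, then $r\le2$.
\end{theorem}

\begin{proof}
Differentiation of the polynomial factors in $t_j$ acts on $E_P$ as
$\p^j-\sigma^j$. As in Theorem \ref{T3}, Lemma \ref{L3}(b) shows that it
preserves $V$. So $V$ is invariant under the algebra generated by all
$g(\p)-g(\sigma)$ with $g$ an odd polynomial.

Suppose that $p$ is a root of multiplicity $r\ge3$. Let $\varepsilon_\pm$ act as
$\delta_x$ on the root space of $\pm p$ and as zero on the other root spaces. By
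Hermite interpolation, the algebra contains $\varepsilon_++\varepsilon_-$ and
$\varepsilon_+^2-\varepsilon_-^2$ if $p\ne0$, and it contains $\varepsilon_+$ if
$p=0$. In both cases it contains $\varepsilon_+^{r-1}$, whose image is
$\C e^{\xi(p)}$ and whose kernel is \eqref{perp}. As the pair is reduced, $V$
lies in this kernel. So does $e^{\xi(-p)}$, which is thus isotropic and
orthogonal to $V$. By maximality $e^{\xi(-p)}\in V$, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem \ref{T3} lists all multiple soliton solutions of the 2DSK equation.
Theorem \ref{T2} also covers lumps, multiple-pole solutions and their mixtures
with solitons. The two hierarchies of Ref.~\cite{YLL} have multiplicities one
and two, and there is a further hierarchy, with regular members, for each higher
multiplicity. The further hierarchies exist because Eq.~\eqref{SK} involves only
three flows: by Theorem \ref{T5}, polynomial terms reappear in some higher time.

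Two questions are not settled here. The regular solutions of Theorem \ref{T4}(b)
have complex spectral parameters, and we do not know whether a solution with
real spectral parameters and $r\ge3$ can be regular. Also, the condition
$d_0u\le0$ excludes potentials that grow with $x$, and we have not classified
those.

\end{document}
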